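\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\V}{\mathscr V}
\newcommand{\cL}{\mathscr L}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Stochastic convolutions with random contractions]
{Maximal and variational inequalities for stochastic convolutions
with random nonlinear evolution families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S(t,s))_{0\le s\le t\le T}$ be a strongly continuous evolution family of
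contractions on a separable $2$-smooth Banach space $E$. The family may be
random, provided it is adapted. It need not be linear, and it need not have a
generator. We show that the Riemann approximations of the stochastic convolution
of $S$ with $g\dd W$ converge to a continuous process $X$, and that for
$0<p<\infty$,
$$\E\,\V_S(X)^p\le C^p\,\E\Big(\int_0^T\|g_t\|_{\gamma(H,E)}^2\dd t\Big)^{p/2}.$$
Here $\V_S(X)$ is the variation of the increments $X_t-S(t,s)X_s$ with respect
to Taylor's gauge $x^2/\log\log(1/x)$; it dominates their supremum. The gauge
and the order $C=O(\sqrt p)$ are optimal. Conversely, the maximal inequality in
this generality forces the given norm of $E$ to be $2$-smooth.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach space which is $2$-smooth with constant $D\ge1$, that is,
$$\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2,\qquad x,y\in E.$$
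Let $W$ be a cylindrical Brownian motion in a Hilbert space $H$, relative to a
filtration $(\F_t)_{t\in[0,T]}$ satisfying the usual conditions. For a
progressively measurable process $g$ with values in the space $\gamma(H,E)$ of
$\gamma$-radonifying operators, put
$$[g]_{s,t}:=\Big(\int_s^t\|g_u\|_{\gamma(H,E)}^2\dd u\Big)^{1/2},\qquad [g]:=[g]_{0,T},$$
and write $g\in\M$ if $[g]<\infty$ almost surely. Van Neerven and Zhu \cite{NZ}
proved that, for every linear $C_0$-contraction semigroup on $E$, the process
$X_t=\int_0^te^{(t-s)A}g_s\dd W_s$ has a continuous version and
\begin{equation}\label{eq:NZ}
\E\sup_{0\le t\le T}\|X_t\|^p\le C^p\,\E[g]^p,\qquad 0<p<\infty .
\end{equation}
This extended the Hilbert space results of Kotelenez \cite{Kot}, Tubaro
\cite{Tub} and Ichikawa \cite{Ich}, and the result of Brze\'zniak and Peszat
\cite{BP} for twice differentiable norms.

The work closest to the present paper is that of van Neerven and Veraar
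\cite{NV}. They proved \eqref{eq:NZ} for all deterministic $C_0$-evolution
families of linear contractions, with $C=10D\sqrt p$ for $p\ge2$. They also
considered adapted random linear families. For these the integrand
$s\mapsto S(t,s)g_s$ anticipates, so the existence of the convolution is itself
a problem. In \cite[Section 6]{NV} it is constructed as a forward integral, under
an additional assumption of Sobolev regularity on the orbits $s\mapsto S(t,s)y$
for $y$ in a suitable subspace. Contractivity cannot simply be omitted: Veraar
and van Winden \cite{VW} have shown that \eqref{eq:NZ} fails for some analytic
semigroups on Hilbert spaces.

We prove that contractivity, strong continuity and adaptedness suffice, with no
further regularity in time and without linearity. We also replace the supremum
in \eqref{eq:NZ} by a variation norm with the best possible gauge.

Throughout, a \emph{contraction} is a $1$-Lipschitz map from $E$ to $E$. An
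\emph{adapted family} consists of contractions $S(t,s)=S(t,s,\omega)$,
$0\le s\le t\le T$, such that
$$S(t,t)=I,\qquad S(t,u)=S(t,s)\circ S(s,u)\quad(u\le s\le t),$$
and $S(t,s)x$ is $\F_t$-measurable for every $x\in E$. It is \emph{continuous}
if $(t,s)\mapsto S(t,s,\omega)x$ is continuous for all $\omega$ and $x$. To avoid
questions of measurability we take $E$ separable. For deterministic continuous
families this is no restriction, since one can pass to a separable invariant
subspace.

\begin{ex}
Let $(R(t))_{t\ge0}$ be a strongly continuous semigroup of contractions, let
$\ell$ be a continuous non-decreasing adapted process, and let $(U_t)$ be a
strongly continuous adapted process of surjective linear isometries. Then
$S(t,s)=U_tR(\ell_t-\ell_s)U_s^{-1}$ is a continuous adapted family. For instance,
$\ell$ may be the local time of a coordinate of $W$, and on $L^q(\R)$ the
operator $U_t$ may be translation by a coordinate of $W_t$. Even for linear $R$,
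the orbits are in general not absolutely continuous.
\end{ex}

Let $\xi$ be an $\F_0$-measurable $E$-valued random variable and let
$\pi=\{0=t_0<\dots<t_N=T\}$ be a partition. Define $X^\pi_0=\xi$ and
\begin{equation}\label{eq:scheme}
X^\pi_t=X^\pi_{t_{k-1}}+\int_{t_{k-1}}^tg_u\dd W_u\quad(t_{k-1}\le t<t_k),
\qquad X^\pi_{t_k}=S(t_k,t_{k-1})X^\pi_{t_k-}.
\end{equation}
For linear $S$ this is the splitting used in \cite{Kot,NV}, and it produces the
Riemann sums
$$X^\pi_{t_k}=S(t_k,0)\xi+\sum_{j=1}^kS(t_k,t_{j-1})\int_{t_{j-1}}^{t_j}g_u\dd W_u .$$

We use the following convex version of Taylor's gauge:
$$\varphi(x):=\int_0^x\frac{2y\dd y}{\log\log(e^e+1/y)},\qquad
\varphi(x)\sim\frac{x^2}{\log\log(1/x)}\quad\text{as }x\downarrow0 .$$
Let $\|(a_k)\|_\varphi=\inf\{\lambda>0:\sum_k\varphi(|a_k|/\lambda)\le1\}$ be
the associated norm on finite sequences, and put
$$\V_S(X):=\sup_{0\le u_0<\dots<u_m\le T}
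\Big\|\Big(\|X_{u_k}-S(u_k,u_{k-1})X_{u_{k-1}}\|\Big)_{k=1}^m\Big\|_\varphi .$$
The supremum is taken path by path. Up to constants, $\V_S(X)$ dominates
$\sup_{s\le t}\|X_t-S(t,s)X_s\|$, and also the $r$-variation of these increments
for every $r>2$.

\begin{thm}\label{thm:main}
Let $E$ be a separable Banach space which is $2$-smooth with constant $D$, let $S$
be a continuous adapted family on $E$, let $\xi$ be $\F_0$-measurable, and let
$g\in\M$. As the mesh of $\pi$ tends to $0$, the processes $X^\pi$ converge
uniformly on $[0,T]$ in probability to a continuous adapted process
$X=X(S,\xi,g)$. If $S$ is linear and deterministic, then
$X_t=S(t,0)\xi+\int_0^tS(t,s)g_s\dd W_s$.

For every $0<p<\infty$ there is a constant $C=C(p,D)$ such that, with
$\tilde X=X(S,\tilde\xi,\tilde g)$,
\begin{align}
\E\sup_{0\le t\le T}\|X_t-\tilde X_t\|^p
&\le C^p\,\E\big(\|\xi-\tilde\xi\|+[g-\tilde g]\big)^p,\label{eq:max}\\
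\E\,\V_S(X)^p&\le C^p\,\E[g]^p.\label{eq:var}
\end{align}
For $p\ge2$ one may take $C=cD\sqrt p$, where $c$ is an absolute constant.
\end{thm}

Each of \eqref{eq:max} and \eqref{eq:var} contains \eqref{eq:NZ}. To our
knowledge, the existence of $X$ for general random families is new even when they
are linear, and \eqref{eq:var} is new even for the semigroups treated in
\cite{NZ}. For martingales, $r$-variation estimates are due to L\'epingle
\cite{Lep} and, in Banach spaces, to Pisier and Xu \cite{PX}.

Real Brownian motion shows that the order $\sqrt p$ is optimal. It also shows that
the gauge is optimal: by Taylor's theorem \cite{Tay}, its
$\tilde\varphi$-variation is almost surely infinite whenever
$\tilde\varphi(x)/\varphi(x)\to\infty$ as $x\downarrow0$. The hypothesis on $E$
cannot be weakened either, not even to the existence of an equivalent $2$-smooth
norm.

\begin{thm}\label{thm:converse}
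Let $E$ be a Banach space, let $0<p<\infty$, and let $T=1$, $H=\R$. Suppose that
\eqref{eq:max} holds, with one constant $C$, for all constant data and all
deterministic contraction semigroups generated by Lipschitz maps $A:E\to E$.
Then the norm of $E$ is $2$-smooth.
\end{thm}

The main difficulty in Theorem \ref{thm:main} is the convergence of $X^\pi$.
There is no resolvent with which to regularise $g$, and there is no compactness.
We show instead that the asymptotic radius of the approximations in
$L^2(\Omega;E)$ cannot grow in time. Asymptotic centres go back to Edelstein
\cite{Ede}, and are a familiar tool for nonlinear contractions in smooth spaces;
see Reich \cite{Rei}. We perturb the radius by small multiples of the squared
distances to countably many orbits of $S$, a device related in spirit to Tataru's
perturbations for Hamilton--Jacobi equations \cite{Tat}. This forces $S$ to act
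like a translation near the centre, on the Brownian scale. An average over
finitely many directions then cancels the It\^o correction, using only the
Lipschitz continuity of the derivative of $\|\cdot\|^2$ established in \cite{NZ}.

Nonlinear stochastic equations with monotone drift in Hilbert spaces have a large
literature; see \cite{GT,LR,Ras}. Those theories start from a generator and
impose structural conditions on it. Here the solution operators are the only
data, and $X$ depends continuously on them under strong convergence (Corollary
\ref{cor:stab}). For linear $S$, the process $X$ is a forward integral in the
sense of Russo and Vallois \cite{RV} (Corollary \ref{cor:forward}).

\section{Second differences of $\|\cdot\|^2$}

Until Section \ref{sec:converse}, $E$ is separable and $2$-smooth with constant
$D$. We write $\|\cdot\|_p$ for the norms of $L^p(\Omega)$ and $L^p(\Omega;E)$,
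and $c$ for absolute constants.

Set $\psi(x)=\|x\|^2$. By \cite[Lemma 2.1]{NZ}, $\psi$ is Fr\'echet
differentiable and $\psi'$ is Lipschitz; moreover $\|\psi'(x)\|=2\|x\|$.
Convexity and \cite[Proposition 2.1]{NV} give
\begin{equation}\label{eq:taylor}
0\le\psi(x+y)-\psi(x)-\psi'(x)y\le D^2\|y\|^2 .
\end{equation}
Being uniformly smooth, $E$ is reflexive. Hence every functional attains its
norm, so that $\psi':E\to E^*$ is onto. Also, Lipschitz maps from $\R$ to $E$ are
differentiable almost everywhere and are the integrals of their derivatives.

The first lemma is a one-sided form of the It\^o formula of \cite{NZ}.

\begin{lem}\label{lem:ito}
Let $g\in\M$, let $U_s$ be $\F_s$-measurable, and let $U_t=U_s+\int_s^tg_u\dd W_u$.
Almost surely, for all $t\in[s,T]$,
$$\psi(U_t)\le\psi(U_s)+\int_s^t\psi'(U_u)g_u\dd W_u+D^2[g]_{s,t}^2 .$$
\end{lem}

\begin{proof}
Both sides depend continuously on $g$ in probability, so we may assume that $g$
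is a bounded finite rank step process. For a partition $(u_l)$ of $[s,t]$
containing the jump times of $g$, \eqref{eq:taylor} gives
$$\psi(U_t)-\psi(U_s)\le\sum_l\psi'(U_{u_{l-1}})(U_{u_l}-U_{u_{l-1}})
+D^2\sum_l\|U_{u_l}-U_{u_{l-1}}\|^2 .$$
As the mesh tends to $0$, the first sum converges in probability to the
stochastic integral. Given $\F_{u_{l-1}}$, the $l$th term of the second sum has
mean $[g]_{u_{l-1},u_l}^2$ and variance $O((u_l-u_{l-1})^2)$. So this sum tends
to $[g]^2_{s,t}$ in $L^2(\Omega)$. Path continuity makes the null set independent
of $t$.
\end{proof}

We shall also need an It\^o inequality along Lipschitz images of Brownian motion,
which need not be semimartingales. It holds after averaging. Let $|\cdot|$ be the
$\ell^1$-norm on $\R^d$, and let $\rho$ be a smooth probability density supported
in $\{|u|\le\frac12\}$. For a Lipschitz map $\beta:\R^d\to E$ and a non-negative
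symmetric matrix $a$, put
$$\bar\beta(b)=\int\beta(u+b)\rho(u)\dd u,\quad
N_\beta(b)=\sum_{j=1}^d\int_{[-1,1]^d}\|\partial_j\beta(u+b)\|\dd u,\quad
\cL_a=\frac12\sum_{j,k}a_{jk}\partial_j\partial_k .$$
One integration by parts shows that
\begin{equation}\label{eq:LN}
\|\cL_a\bar\beta(b)\|\le K_\rho\operatorname{tr}(a)N_\beta(b).
\end{equation}
In this section $K_\rho$ depends only on $\rho$, $d$ and $E$.

\begin{lem}\label{lem:average}
Let $\alpha,\beta:\R^d\to E$ be $L$-Lipschitz, and put
\begin{align*}
f(b)&=\int\psi\big(\alpha(u)-\beta(u+b)\big)\rho(u)\dd u,\\
q(b)&=-\psi'\big(\alpha(0)-\beta(b)\big)\cL_a\bar\beta(b)
+K_\rho L\operatorname{tr}(a)N_\beta(b).
\end{align*}
If $K_\rho$ is large enough, then for every Brownian motion $(b_t)$ in $\R^d$ with
covariance matrix $a$ and deterministic starting point,
$$\E f(b_t)-f(b_0)\le\E\int_0^tq(b_s)\dd s .$$
\end{lem}

\begin{proof}
Fix $b$ and $|h|\le\frac14$. Put $U(u)=\alpha(u)-\beta(u+b)$ and
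$\Delta_h(u)=\beta(u+b+h)-\beta(u+b)$. Changing one coordinate at a time, we find
\begin{equation}\label{eq:Dh}
\|\Delta_h(u)\|\le L|h|,\qquad\int_{|u|\le3/4}\|\Delta_h(u)\|\dd u\le|h|N_\beta(b).
\end{equation}
By \eqref{eq:taylor} and \eqref{eq:Dh},
$$f(b+h)+f(b-h)-2f(b)\le-\int\psi'(U(u))\big(\Delta_h(u)+\Delta_{-h}(u)\big)\rho(u)\dd u
+K_\rho L|h|^2N_\beta(b).$$
The $E^*$-valued function $\Theta(u)=\rho(u)\big(\psi'(U(u))-\psi'(U(0))\big)$ is
$K_\rho L$-Lipschitz and vanishes for $|u|>\frac12$. Since
$\Delta_{-h}(u)=-\Delta_h(u-h)$,
$$\Big|\int\Theta(u)\big(\Delta_h(u)+\Delta_{-h}(u)\big)\dd u\Big|
=\Big|\int\big(\Theta(u)-\Theta(u+h)\big)\Delta_h(u)\dd u\Big|
\le K_\rho L|h|^2N_\beta(b).$$
It follows that
\begin{align*}
f(b+h)+f(b-h)-2f(b)\le{}&-\psi'(U(0))\big(\bar\beta(b+h)+\bar\beta(b-h)-2\bar\beta(b)\big)\\
&+K_\rho L|h|^2N_\beta(b).
\end{align*}
Replace $h$ by $\tau h$, divide by $\tau^2$, and let $\tau\downarrow0$. Writing $a$
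as a sum of matrices $h\otimes h$, we obtain $\cL_af\le q$ in the sense of
distributions. The functions $f$ and $q$ are continuous and of polynomial growth.
Now convolve this inequality with a smooth, compactly supported, non-negative
approximate identity, apply It\^o's formula, and pass to the limit.
\end{proof}

\section{Convergence of step approximations}

Let $0=t_0<\dots<t_N=T$, and let $G_1,\dots,G_N$ be random contractions such that
$G_kx$ is $\F_{t_k}$-measurable for all $x$. Define $S(t,s)$ as the composition,
in order of time, of those $G_k$ for which $s<t_k\le t$. We call such an adapted
family a \emph{step family}. For a step family, $X(S,\xi,g)$ denotes the
c\`adl\`ag process which starts at $\xi$, moves by $g\dd W$ between the partition
points, and satisfies $X_{t_k}=G_kX_{t_k-}$.

If $S$ is any adapted family, then $X^\pi=X(S_\pi,\xi,g)$, where $S_\pi$ is the
step family with $G_k=S(t_k,t_{k-1})$. We write $S_n\to S$ if
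\begin{equation}\label{eq:conv}
\sup_{0\le s\le t\le T}\|S_n(t,s)x-S(t,s)x\|\to0\quad\text{in probability, for every }x\in E.
\end{equation}

\begin{thm}\label{thm:conv}
Let $S$ be a continuous adapted family, and let $S_n$ be step families with
$S_n\to S$. For all $\F_0$-measurable $\xi$ and all $g\in\M$, the processes
$X^n=X(S_n,\xi,g)$ converge uniformly in probability to a continuous process
which does not depend on the sequence $(S_n)$.
\end{thm}

The proof requires two more lemmas.

\begin{lem}\label{lem:step}
Let $S$ be a step family, $X=X(S,\xi,g)$ and $\tilde X=X(S,\tilde\xi,\tilde g)$.
Then \eqref{eq:max} holds with constants as in Theorem \ref{thm:main}, and
\begin{equation}\label{eq:L2}
\E\psi(X_t-\tilde X_t)\le\E\psi(\xi-\tilde\xi)+D^2\,\E[g-\tilde g]_{0,t}^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $U=X-\tilde X$, $U^*=\sup_t\|U_t\|$ and $h=g-\tilde g$. The jumps of $U$ do
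not increase its norm. Hence Lemma \ref{lem:ito} gives
\begin{equation}\label{eq:energy}
\psi(U_t)\le\psi(U_0)+\int_0^t\psi'(U_u)h_u\dd W_u+D^2[h]_{0,t}^2 .
\end{equation}
Localisation and Fatou's lemma yield \eqref{eq:L2}.

Suppose that the right-hand side of \eqref{eq:max} is finite. Then $U^*\in L^p$,
by the bound $U^*\le\|U_0\|+2N\sup_t\|\int_0^th\dd W\|$ and Burkholder's
inequality in $E$ (the case $A=0$ of \eqref{eq:NZ}). The integral in
\eqref{eq:energy} is a real continuous local martingale whose quadratic variation
is at most $4(U^*[h])^2$. Apply the scalar Burkholder--Davis--Gundy inequality
with exponent $p/2$, and then the Cauchy--Schwarz inequality. For $p\ge2$ the
scalar constant is at most $c\sqrt p$, so
$$\|U^*\|_p^2\le\|U_0\|_p^2+c\sqrt p\,\|U^*\|_p\|[h]\|_p+D^2\|[h]\|_p^2 .$$
For $p<2$ the same holds with a factor depending on $p$ in front of the right-hand
side. Solving this quadratic inequality gives \eqref{eq:max}.
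\end{proof}

The lemma applies equally to processes started at a time $s>0$ from
$\F_s$-measurable values.

\begin{lem}\label{lem:exposed}
There is a set $\mathscr E$ of unit vectors, with dense linear span in $E$, which
has the following property. For each $e\in\mathscr E$ there are $e^*\in E^*$ and
constants $K(\mu)$, $\mu>0$, such that
$$\|v-e\|\le\mu+K(\mu)\langle e-v,e^*\rangle\qquad\text{whenever }\|v\|\le1 .$$
\end{lem}

\begin{proof}
The closed unit ball of a reflexive space is the closed convex hull of the set
$\mathscr E$ of its strongly exposed points \cite{Phe}. By definition, for
$e\in\mathscr E$ there is a functional $e^*$ which attains its maximum on the ball
at $e$, and for each $\mu>0$ there is $\tau>0$ such that $\|v\|\le1$ and
$\langle e-v,e^*\rangle<\tau$ imply $\|v-e\|\le\mu$. Take $K(\mu)=2/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The proof has six steps.

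\smallskip
\emph{Step 1} -- We make three reductions.

First, we may assume that, almost surely, the convergence in \eqref{eq:conv} holds
for all $x$. It is then uniform on compact subsets of $E$. Indeed, interlacing
shows that the limit is the same for all sequences with this property, and by
separability every subsequence of $(S_n)$ has a further subsequence of this kind.

Second, we may assume that $\xi=0$ and that all the maps fix $0$, so that
$\|S_n(t,s)x\|\le\|x\|$. To see this, put $o^n_t=S_n(t,0)\xi$ and replace $S_n$ by
the step family $x\mapsto S_n(t,s)(x+o^n_s)-o^n_t$. Do the same with $S$. This
preserves the hypotheses and replaces $X^n$ by $X^n-o^n$, while $o^n$ converges
uniformly to the continuous process $S(\cdot,0)\xi$.

Third, by stopping $g$ and then using Lemma \ref{lem:step}, whose constants do not
depend on $n$, we may assume that $g=\sum_{j=1}^d\sigma^j\otimes e_j$. Here
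$e_j\in\mathscr E$, and the $\sigma^j$ are bounded adapted $H$-valued step
processes. Thus
$$\int_0^tg\dd W=\Lambda B_t,\qquad\text{where}\quad
\Lambda u=\sum_{j=1}^du_je_j,\quad B^j_t=\int_0^t\sigma^j\dd W .$$
Note that $\|\Lambda u\|\le|u|$. From now on $K$ denotes constants depending only
on $E$, $T$ and this representation of $g$, and $K_\rho$ may also depend on
$\rho$. We write $L^2_t=L^2(\Omega,\F_t;E)$.

In Steps 2--5 we show that $(X^n_t)_n$ is Cauchy in $L^2_t$ for every $t$. Suppose
that this fails at some $t^*$. After passing to a subsequence, there is $c_*>0$
with $\|X^{2k}_{t^*}-X^{2k+1}_{t^*}\|_2\ge2c_*$ for all $k$. Fix a free
ultrafilter $\mathscr U$, and for bounded real sequences put
$\Lim a_n=\lim_{\mathscr U}\frac12(a_{2k}+a_{2k+1})$. Then
\begin{equation}\label{eq:contra}
\Lim\E\psi(X^n_{t^*}-Z)\ge c_*^2\qquad\text{for all }Z\in L^2_{t^*}.
\end{equation}
The functional $\Lim$ is linear and lies between $\liminf$ and $\limsup$. It
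commutes with the integration of bounded equicontinuous sequences of functions
over a cube, because their Riemann sums converge uniformly in $n$.

\smallskip
\emph{Step 2} -- We introduce the perturbed asymptotic radius. Fix
$0<\kappa\le\frac12$, a smooth probability density $\rho$ supported in
$\{|u|\le\kappa\}$, and $0<\e\le1$. Let $(s_i,x_i)_{i\ge1}$ enumerate all pairs
consisting of a rational number in $[0,T]$ and a point of a countable dense subset
of $E$. Choose $\eta_i>0$ so small that the jump function
$$\nu(t)=\sum_{i\ge1:\,s_i\le t}\eta_i(1+\|x_i\|^2)$$
satisfies $\nu(T)\le\e$. For $i\ge1$ and $t\ge s_i$ let
$Y^{n,i}_t=S_n(t,s_i)x_i$ and $Y^i_t=S(t,s_i)x_i$. Put also $s_0=0$, $\eta_0=1$
and $Y^{n,0}=X^n$. For $s\le t$ and $Z\in L^2_t$ define
$$F^n_{t,s}(Z)=\sum_{i\ge0:\,s_i\le s}\eta_i\,\E\psi(Y^{n,i}_t-Z),\qquad
F_{t,s}(Z)=\Lim F^n_{t,s}(Z),\qquad m(t)=\inf_{Z\in L^2_t}F_{t,t}(Z).$$
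These functionals are convex, uniformly Lipschitz on bounded sets, and lie between
$\frac12\|Z\|_2^2-K$ and $K(1+\|Z\|_2^2)$. Since $L^2_t$ is reflexive, the infimum
is attained, and every minimiser $z$ satisfies $\|z\|_2\le K$. By $2$-smoothness,
$F_{t,t}(z+V)+F_{t,t}(z-V)\le2m(t)+K\|V\|_2^2$. Hence
\begin{equation}\label{eq:flat}
F_{t,t}(z+V)\le m(t)+K\|V\|_2^2,\qquad V\in L^2_t .
\end{equation}
Since $\|Y^{n,i}_t\|\le\|x_i\|$ for $i\ge1$,
\begin{equation}\label{eq:new}
F_{t,t}(Z)\le F_{t,s}(Z)+2(1+\|Z\|_2^2)(\nu(t)-\nu(s)).
\end{equation}
Using \eqref{eq:L2} for $i=0$ and contractivity for $i\ge1$, we get
\begin{equation}\label{eq:crude}
F^n_{t',s}(S_n(t',t)Z)\le F^n_{t,s}(Z)+K(t'-t),\qquad s\le t\le t',\ Z\in L^2_t .
\end{equation}
For $i\ge1$, $s_i\le s\le t$ and $Z\in L^2_s$, consider the loss
$$\ell_i(t,s,Z)=\psi(Y^i_s-Z)-\psi(Y^i_t-S(t,s)Z)\ge0 .$$
If we keep the $i$th loss in the derivation of \eqref{eq:crude} and pass to the
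limit, we obtain
\begin{equation}\label{eq:loss}
F_{t,s}(S(t,s)Z)+\eta_i\,\E\ell_i(t,s,Z)\le F_{s,s}(Z)+K(t-s).
\end{equation}

Applied to a minimiser at time $s$, \eqref{eq:new} and \eqref{eq:loss} show that
$m(t)-Kt-K\nu(t)$ is non-increasing. Also $\nu'=0$ almost everywhere, and
$m(0)\le F_{0,0}(0)\le\e$. Therefore $m$ is differentiable almost everywhere, and
\begin{equation}\label{eq:mint}
m(t^*)\le K\e+\int_0^{t^*}m'(s)\dd s .
\end{equation}

Fix $s\in(0,T)$ such that $m'(s)$ exists and is finite, $\nu'(s)=0$, and $s$ is not
a jump time of any $\sigma^j$. Fix a minimiser $z$ of $F_{s,s}$. In Steps 3--5,
$$\delta\downarrow0,\qquad r=\sqrt\delta,\qquad t\in[s,s+\delta].$$
Put $K_s=|m'(s)|+1$. By \eqref{eq:new}, if $Z\in L^2_t$ is subject to a fixed bound
on its norm, then for all small $\delta$, uniformly in $t$ and $Z$,
\begin{equation}\label{eq:lower}
F_{t,s}(Z)\ge m(t)-o(\delta)\ge m(s)-K_s\delta .
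\end{equation}

\smallskip
\emph{Step 3} -- We show that near $z$ the map $S(t,s)$ is weakly close to a
translation. For $v\in E$ let
$$\Pi_t(v)=r^{-1}\big(S(t,s)(z+rv)-S(t,s)z\big),$$
so that $\|\Pi_t(v)\|\le\|v\|$. We claim that
\begin{equation}\label{eq:weak}
\lim_{\delta\downarrow0}\ \sup_t\,\E|\langle\Pi_t(v)-v,x^*\rangle|=0,
\qquad v\in E,\ x^*\in E^*.
\end{equation}
Fix $i\ge1$ with $s_i\le s$. By \eqref{eq:flat}, \eqref{eq:loss} and
\eqref{eq:lower}, both $\E\ell_i(t,s,z+rv)$ and $\E\ell_i(t,s,z)$ are $O(\delta)$,
uniformly in $t$. By \eqref{eq:taylor}, the difference
$\ell_i(t,s,z+rv)-\ell_i(t,s,z)$ equals
$$r\,\psi'(Y^i_t-S(t,s)z)\Pi_t(v)-r\,\psi'(Y^i_s-z)v$$
up to an error of at most $D^2\delta\|v\|^2$. The losses are non-negative, so the
last expression is $O(\delta)$ in $L^1(\Omega)$. Divide by $r$, and use that
$Y^i_t-S(t,s)z\to Y^i_s-z$ in $L^2$ as $t\downarrow s$. This gives
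\begin{equation}\label{eq:weaki}
\lim_{\delta\downarrow0}\ \sup_t\,\E\big|\psi'(Y^i_s-z)(\Pi_t(v)-v)\big|=0 .
\end{equation}

By the continuity of $S$, for each $\omega$ the points $Y^i_s$ with $s_i\le s$ are
dense in $E$. As $\psi'$ is continuous and onto, the functionals $\psi'(Y^i_s-z)$
are dense in $E^*$. Given $\mu>0$, choose finitely many indices such that, with
probability at least $1-\mu$, one of the corresponding functionals is within
distance $\mu$ of $x^*$. Then \eqref{eq:weaki} bounds the upper limit in
\eqref{eq:weak} by $2\mu\|v\|(1+\|x^*\|)$. This proves the claim.

\smallskip
\emph{Step 4} -- We upgrade \eqref{eq:weak} to strong convergence of derivatives.
For $u\in\R^d$ put
$$\zeta^n_t(u)=S_n(t,s)(z+r\Lambda u),\qquad z^n_t=\zeta^n_t(0),\qquad
\beta^n_t(u)=r^{-1}(\zeta^n_t(u)-z^n_t)-\Lambda u .$$
The same symbols without $n$ refer to $S$. The maps $\beta^n_t+\Lambda$ are
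$1$-Lipschitz, and $\beta^n_t(u)\to\beta_t(u)=\Pi_t(\Lambda u)-\Lambda u$ almost
surely. Let
$$b_t=r^{-1}(B_t-B_s),\qquad N^n_t=N_{\beta^n_t}(b_t).$$
Then $\E|b_t|^2\le K$ and $N^n_t\le K$. We claim that
\begin{equation}\label{eq:theta}
\theta(\delta):=\sup_t\,\limsup_{n\to\infty}\|N^n_t\|_2\to0\qquad\text{as }\delta\downarrow0 .
\end{equation}
Since $\|e_j+\partial_j\beta^n_t\|\le1$, Lemma \ref{lem:exposed} gives
$\|\partial_j\beta^n_t\|\le\mu-K(\mu)\,\partial_j\langle\beta^n_t,e_j^*\rangle$
almost everywhere. Integrating over $Q=[-R,R]^d$, $R>1$, we get
$$\int_Q\|\partial_j\beta^n_t(u)\|\dd u\le\mu(2R)^d
+K(\mu)\int_{\partial Q}|\langle\beta^n_t,e_j^*\rangle| .$$
Take expectations, and let first $n\to\infty$, then $\delta\downarrow0$, and then
$\mu\downarrow0$. By \eqref{eq:weak} and dominated convergence,
$$\lim_{\delta\downarrow0}\ \sup_t\,\limsup_{n\to\infty}\,
\E\int_Q\|\partial_j\beta^n_t(u)\|\dd u=0 .$$
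The cube $b_t+[-1,1]^d$ lies in $Q$ outside an event of probability at most
$K(R-1)^{-2}$. As $N^n_t\le K$ and $R$ is arbitrary, \eqref{eq:theta} follows.

\smallskip
\emph{Step 5} -- We estimate $m'(s)$ by means of
$$\Psi^n_t=\int F^n_{t,s}\big(\zeta^n_t(u+b_t)\big)\rho(u)\dd u .$$
At a partition point of $S_n$, one and the same contraction is applied to
$\zeta^n$ and to all the $Y^{n,i}$. So $\Psi^n$ does not jump upwards.

Consider one of the intervals $[t',t'')$ into which these points divide
$[s,s+\delta)$. On it, $z^n_t$, $\beta^n_t$, $X^n_t-r\Lambda b_t$ and $Y^{n,i}_t$
($i\ge1$) are constant in $t$ and $\F_{t'}$-measurable. Given $\F_{t'}$, the
process $b_t$ is a Brownian motion with covariance matrix $a/\delta$, where
$a_{jk}=(\sigma^j_s,\sigma^k_s)_H$. Furthermore,
\begin{align*}
X^n_t-\zeta^n_t(u+b_t)&=\big(X^n_t-r\Lambda b_t-z^n_t-r\Lambda u\big)-r\beta^n_t(u+b_t),\\
Y^{n,i}_t-\zeta^n_t(u+b_t)&=\big(Y^{n,i}_t-z^n_t\big)-r(\beta^n_t+\Lambda)(u+b_t),\qquad i\ge1 .
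\end{align*}
Apply Lemma \ref{lem:average} conditionally to each of these expressions, with
$L=2r$. The second term of $q$ is at most $K_\rho N^n_t$ for $i=0$, and at most
$K_\rho$ for $i\ge1$. Since $\cL_a$ annihilates affine maps, the first term of $q$
is, for every $i\ge0$,
$$-r^{-1}\psi'\big(Y^{n,i}_t-\zeta^n_t(b_t)\big)V^n_t,\qquad\text{where}\quad
V^n_t=\int\beta^n_t(u+b_t)\,\cL_a\rho(u)\dd u .$$
By \eqref{eq:LN}, $\|V^n_t\|\le K_\rho N^n_t$. As
$\|\zeta^n_t(b_t)-z^n_t\|\le r|b_t|$, replacing $\zeta^n_t(b_t)$ by $z^n_t$ changes
the expectation of this first term by at most $K_\rho\|N^n_t\|_2$. Summing over $i$
and over the intervals, we arrive at
\begin{equation}\label{eq:Psi}
\Psi^n_{s+\delta}-\Psi^n_s\le\int_s^{s+\delta}
\Big(r^{-1}(F^n_{t,s})'(z^n_t)V^n_t+K_\rho\|N^n_t\|_2+K_\rho\e\Big)\dd t .
\end{equation}

The factor $r^{-1}$ is compensated by the minimality of $z$. Fix $\lambda\ge1$ and
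put
$$Z^n_t=S_n(s+\delta,t)(z^n_t-\lambda rV^n_t).$$
By \eqref{eq:taylor} and two applications of \eqref{eq:crude},
\begin{equation}\label{eq:grad}
\begin{aligned}
\lambda r\,(F^n_{t,s})'(z^n_t)V^n_t
&\le F^n_{t,s}(z^n_t)-F^n_{t,s}(z^n_t-\lambda rV^n_t)+K\lambda^2\delta\|V^n_t\|_2^2\\
&\le F^n_{s,s}(z)-F^n_{s+\delta,s}(Z^n_t)+K\delta+K_\rho\lambda^2\delta\|N^n_t\|_2^2 .
\end{aligned}
\end{equation}
Define $V_t$ and $Z_t$ in the same way, using $S$. By dominated convergence,
$Z^n_t\to Z_t$ in $L^2_{s+\delta}$ for each $t$, and $t\mapsto Z_t$ is continuous
in that space. All these vectors have norm at most $\|z\|_2+1$ when $\delta$ is
small. The functions $t\mapsto F^n_{s+\delta,s}(Z_t)$ are therefore equicontinuous,
and \eqref{eq:lower} gives
$$\Lim\int_s^{s+\delta}F^n_{s+\delta,s}(Z^n_t)\dd t
=\int_s^{s+\delta}F_{s+\delta,s}(Z_t)\dd t\ge\delta\,(m(s)-K_s\delta).$$
Divide \eqref{eq:grad} by $\lambda\delta$ and insert the result into
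\eqref{eq:Psi}. Using $\Lim F^n_{s,s}(z)=m(s)$, and Fatou's lemma for the bounded
terms containing $N^n_t$, we obtain
\begin{equation}\label{eq:Psi2}
\Lim\,(\Psi^n_{s+\delta}-\Psi^n_s)\le\delta\Big(\frac{K+K_s}\lambda
+K_\rho\big(\lambda\theta(\delta)^2+\theta(\delta)+\e\big)\Big).
\end{equation}
On the other hand, equicontinuity in $u$, together with \eqref{eq:flat} and
\eqref{eq:lower}, yields
\begin{align*}
\Lim\Psi^n_s&=\int F_{s,s}(z+r\Lambda u)\rho(u)\dd u\le m(s)+K\kappa^2\delta,\\
\Lim\Psi^n_{s+\delta}&=\int F_{s+\delta,s}\big(\zeta_{s+\delta}(u+b_{s+\delta})\big)\rho(u)\dd u
\ge m(s+\delta)-o(\delta).
\end{align*}
Combine these bounds with \eqref{eq:Psi2} and divide by $\delta$. Letting
$\delta\downarrow0$ and then $\lambda\to\infty$, we conclude from \eqref{eq:theta}
that
$$m'(s)\le K\kappa^2+K_\rho\e .$$
This holds for almost every $s$, with constants independent of $s$ and $\e$. By
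\eqref{eq:contra} and \eqref{eq:mint},
$$c_*^2\le m(t^*)\le K\e+T(K\kappa^2+K_\rho\e).$$
Letting $\e\downarrow0$ and then $\kappa\downarrow0$, we reach a contradiction.
Thus $X^n_t$ converges in $L^2_t$ to some $X_t$, for every $t$.

\smallskip
\emph{Step 6} -- It remains to prove uniform convergence. Let $u_j=jT/J$,
$0\le j\le J$. Since $g$ is bounded, Lemma \ref{lem:step} with $p=4$ gives
\begin{equation}\label{eq:tight}
\E\max_{j<J}\ \sup_{u_j\le t\le u_{j+1}}\|X^n_t-S_n(t,u_j)X^n_{u_j}\|^4
\le J\cdot KJ^{-2}=K/J .
\end{equation}
For fixed $J$, the process $S_n(\cdot,u_j)X^n_{u_j}$ converges uniformly in
probability to the continuous process $S(\cdot,u_j)X_{u_j}$. So \eqref{eq:tight}
shows that $(X^n)$ is Cauchy for uniform convergence in probability. It also shows
that the largest jump of the c\`adl\`ag limit has fourth moment at most $K/J$ for
every $J$. Hence the limit is continuous.
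\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We need a chaining lemma. For the increments of a process in a metric space,
results of this type go back to Taylor \cite{Tay}; see also
\cite[Appendix A]{FV}. Our increments are only subadditive, so we include a proof.

A non-negative function $\Gamma$ of closed intervals is \emph{subadditive} if
$\Gamma([u,w])\le\Gamma([u,v])+\Gamma([v,w])$ for $u\le v\le w$. Let $\V(\Gamma)$
be the supremum of $\|(\Gamma(J_k))_k\|_\varphi$ over all finite families of
non-overlapping intervals in the domain of $\Gamma$.

\begin{lem}\label{lem:chain}
Let $\Gamma$ be a random subadditive function of the subintervals of $[0,1]$ with
dyadic rational endpoints. If $\|\Gamma(J)\|_q\le\sqrt{q|J|}$ for all $J$ and all
$q\ge2$, then $\|\V(\Gamma)\|_q\le c\sqrt q$ for all $q\ge2$.
\end{lem}

\begin{proof}
Let $\mathscr D_n$ be the set of dyadic intervals of length $2^{-n}$. For
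$I\in\mathscr D_n$ put $\Xi_I=2^{n/2}\sup_{J\subseteq I}\Gamma(J)$. Every
$J\subseteq I$ is a finite union of consecutive dyadic intervals, at most two of
each length. Estimate the maximum of $\Gamma$ over the $2^k$ members of
$\mathscr D_{n+k}$ inside $I$ in the $L^{q+k}$-norm. This gives
$$\|\Xi_I\|_q\le4\sum_{k\ge0}2^{-k/2}\sqrt{q+k}\le c_0\sqrt q,\qquad q\ge2 .$$
Fix $q\ge2$, and put $l_n=\log(n+3)$ and $h_n=e^2c_0\sqrt{2ql_n}$. The moment bound
of order $q+ql_n$ gives
$\|\Xi_I1_{\{\Xi_I>h_n\}}\|_q\le c_0\sqrt{2ql_n}\,(n+3)^{-2}$. By Minkowski's
inequality in $L^{q/2}$, the random variable $R\ge0$ defined by
$$R^2=\sum_{n\ge0}\sum_{I\in\mathscr D_n}2^{-n}\,\Xi_I^2\,1_{\{\Xi_I>h_n\}}$$
therefore satisfies $\|R\|_q\le c\sqrt q$.

Take a finite family of non-overlapping intervals $J$, and let
$\lambda=c_1(\sqrt q+R)$ with a large absolute constant $c_1$. If
$2^{-n-1}<|J|\le2^{-n}$, then $J$ overlaps at most two members of $\mathscr D_n$.
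For one of them, say $I(J)$, we have $\Gamma(J)\le2\cdot2^{-n/2}\Xi_{I(J)}$. Each
$I$ is chosen at most three times.

Since $\varphi(x)\le x^2/\log\log(e^e+1/x)$, we have
$\varphi(\sqrt{2^{-n}l_n})\le c2^{-n}$. So if $\Xi_{I(J)}\le h_n$, convexity gives
$\varphi(\Gamma(J)/\lambda)\le c|J|/c_1$. Since $\varphi(x)\le x^2$, the remaining
intervals contribute at most $12R^2/\lambda^2\le12/c_1^2$ to
$\sum_J\varphi(\Gamma(J)/\lambda)$. For $c_1$ large this sum is at most $1$, and
hence $\V(\Gamma)\le\lambda$.
\end{proof}

We now prove the theorem in three steps.

\smallskip
\emph{Step 1} -- Let the meshes of $\pi_n$ tend to $0$. We have
$S_{\pi_n}(t,s)=S(\lfloor t\rfloor,\lfloor s\rfloor)$, where $\lfloor t\rfloor$ is
the last point of $\pi_n$ not exceeding $t$. So $S_{\pi_n}\to S$ by uniform
continuity, and Theorem \ref{thm:conv} provides the process $X$. Inequality
\eqref{eq:max} follows from Lemma \ref{lem:step} and Fatou's lemma. If $S$ is
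linear and deterministic, then
$X^\pi_t=S_\pi(t,0)\xi+\int_0^tS_\pi(t,s)g_s\dd W_s$, and dominated convergence
identifies the limit.

\smallskip
\emph{Step 2} -- Put $\Gamma([s,t])=\|X_t-S(t,s)X_s\|$, so that
$\V_S(X)=\V(\Gamma)$. This function is continuous in $(s,t)$, and it is subadditive
because $S$ is contractive. Almost surely,
\begin{equation}\label{eq:rest}
\Gamma([s,t])=0\quad\text{whenever }[g]_{s,t}=0 .
\end{equation}
Indeed, $\int g\dd W$ is constant on such intervals, so that
$X^\pi_t=S_\pi(t,s)X^\pi_s$, and this identity passes to the limit.

Let $\sigma\le\tau$ be stopping times with values in $[0,T]$. Let $X'$ and $X''$ be
the processes with initial value $\xi$ and integrands $1_{[0,\tau]}g$ and
$1_{[0,\sigma]}g$. By construction $X'_\tau=X_\tau$ and $X''_\sigma=X_\sigma$, and
\eqref{eq:rest} applied to $X''$ gives $X''_\tau=S(\tau,\sigma)X_\sigma$. Hence, by
\eqref{eq:max},
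\begin{equation}\label{eq:stop}
\|\Gamma([\sigma,\tau])\|_q\le cD\sqrt q\,\|[g]_{\sigma,\tau}\|_q,\qquad q\ge2 .
\end{equation}

Put $\tau(v)=\inf\{t:[g]^2_{0,t}\ge v\}\wedge T$, and for dyadic rationals $0<v<w$
let $\hat\Gamma([v,w])=\Gamma([\tau(v),\tau(w)])$. Suppose that $[g]_{s,t}>0$, and
let $v_k\downarrow[g]_{0,s}^2$ and $w_k\uparrow[g]^2_{0,t}$ be strictly monotone
dyadic sequences. By continuity and \eqref{eq:rest}, both $\Gamma([s,\tau(v_k)])$
and $\Gamma([\tau(w_k),t])$ tend to $0$. Thus
$\Gamma([s,t])\le\liminf_k\hat\Gamma([v_k,w_k])$. It follows that
$\V(\Gamma)\le\V(\hat\Gamma)$.

\smallskip
\emph{Step 3} -- For $j\in\mathbb Z$ let $V_j$ be the value of $\V$ on the
restriction of $\hat\Gamma$ to the subintervals of $[2^j,2^{j+1}]$. Subadditivity
and the triangle inequality for $\|\cdot\|_\varphi$ give
$\V(\hat\Gamma)\le\sum_jV_j$. By \eqref{eq:rest}, $V_j=0$ outside
$A_j=\{[g]^2>2^j\}$.

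For $[v,w]\subseteq[2^j,2^{j+1}]$ we have
$[g]^2_{\tau(v),\tau(w)}\le(w-v)1_{A_j}$. If $\P(A_j)>0$, then \eqref{eq:stop}
allows us to apply Lemma \ref{lem:chain}, after rescaling, under the measure
$\P(\,\cdot\,|A_j)$. Using Jensen's inequality when $2p<2$, we get
$$\E V_j^{2p}\le C_1^{2p}\,2^{jp}\,\P(A_j),\qquad C_1=cD\sqrt{p\vee1}.$$
Next,
$$\V_S(X)\le\Big(\sum_{j:\,2^j<[g]^2}2^{j/4}\Big)\sup_j2^{-j/4}V_j
\le c\,[g]^{1/2}\sup_j2^{-j/4}V_j .$$
The Cauchy--Schwarz inequality now yields
$$\E\,\V_S(X)^p\le(cC_1)^p\,(\E[g]^p)^{1/2}\Big(\sum_j2^{jp/2}\P(A_j)\Big)^{1/2}
\le\frac{(cC_1)^p}{(1-2^{-p/2})^{1/2}}\,\E[g]^p .$$
This is \eqref{eq:var}, with a constant of the stated order.\qed

\begin{cor}\label{cor:stab}
If $S_n$ and $S$ are continuous adapted families and $S_n\to S$, then
$X(S_n,\xi,g)\to X(S,\xi,g)$ uniformly in probability.
\end{cor}

\begin{proof}
Let $(x_k)$ be dense in $E$. Choose $\pi_n$ so fine that, outside an event of
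probability $1/n$, the step family $S_n'=(S_n)_{\pi_n}$ is uniformly within $1/n$
of $S_n$ at $x_1,\dots,x_n$, and $X(S'_n,\xi,g)$ is uniformly within $1/n$ of
$X(S_n,\xi,g)$. Then $S_n'\to S$, and Theorem \ref{thm:conv} applies.
\end{proof}

\begin{cor}\label{cor:forward}
Let $S$ be a continuous adapted family of linear contractions, let $g\in\M$, and
let $X=X(S,0,g)$. For every $t\in(0,T]$,
$$X_t=\lim_{\e\downarrow0}\frac1\e\int_0^tS(t,s)\big(g_s(W_{(s+\e)\wedge t}-W_s)\big)\dd s
\quad\text{in probability}.$$
Here $g_s(W_u-W_s)$ stands for a jointly measurable version of $\int_s^ug_s\dd W_v$.
\end{cor}

\begin{proof}
By stopping we may assume that $\E[g]^2<\infty$. Then $X^\pi_t\to X_t$ in $L^2$ as
the mesh tends to $0$. For bounded $g$ this follows from the $L^4$-bound of Lemma
\ref{lem:step}, and the general case follows from \eqref{eq:max} and
\eqref{eq:L2} by approximation.

Extend $g$ by $0$ to negative times. For $0<\vartheta<\e$, let $\pi_\vartheta$ be
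the partition of $[0,t]$ by the points $\vartheta+k\e$, $k\in\mathbb Z$, and let
$g^\vartheta=g_{\vartheta+k\e}$ on $(\vartheta+k\e,\vartheta+(k+1)\e]$. The
expression under the limit is the average over $\vartheta$ of
$X(S_{\pi_\vartheta},0,g^\vartheta)_t$. By \eqref{eq:L2}, it remains to observe that
$$\frac1\e\int_0^\e\E[g^\vartheta-g]_{0,t}^2\dd\vartheta
=\frac1\e\int_0^\e\E[g_{\cdot-u}-g]_{0,t}^2\dd u\to0,$$
which holds by the continuity of translations in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Let $W$ be a real Brownian motion. If $S$ is generated by a Lipschitz map $A$, then
$S(t+h,t)u=u+hAu+O(h^2)$ uniformly for $u$ in bounded sets. So in any Banach space
the scheme \eqref{eq:scheme} with $\xi=x$ and $g\equiv y$ converges pathwise, by
Gronwall's lemma, to the solution of
$$X_t=x+\int_0^tAX_s\dd s+yW_t .$$
If $A0=0$ and $\|x\|=\|y\|=1$, the hypothesis with $\tilde\xi=0$ and $\tilde g=0$
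gives $\E\|X_1\|^p\le(2C)^p$. Hence there is $R\ge1$, depending only on $p$ and
$C$, such that $\P(\|X_1\|\le R)\ge\frac12$.

Let $\|x\|=\|x^*\|=\langle x,x^*\rangle=1$, let $y\in\ker x^*$ be a unit vector, and
for $\lambda>0$ put
$$Au=\lambda(\|u\|x-u).$$
Since $u\mapsto\|u\|x$ is a contraction, variation of constants and Gronwall's
lemma show that $A$ generates a semigroup of contractions. We have
$X_t=a_tx+b_ty$, where $a_0=1$, $b_0=0$ and
$$\mathrm db_t=-\lambda b_t\dd t+\mathrm dW_t,\qquad
a_t'=\lambda\big(\|a_tx+b_ty\|-a_t\big)\ge0 .$$
The function $a\mapsto\|ax+by\|-a$ is non-increasing, and
$a_t\le a_1=\langle X_1,x^*\rangle$. So with probability at least $\frac12$,
\begin{equation}\label{eq:ou}
\lambda\int_0^1\big(\|Rx+b_ty\|-R\big)\dd t\le R .
\end{equation}
The process $\sqrt\lambda\,b_{t/\lambda}$ is an Ornstein--Uhlenbeck process whose
parameters do not depend on $\lambda$. By the ergodic theorem there are absolute
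constants $c,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$, the set
$\{t\le1:b_t\ge\lambda^{-1/2}\}$ has measure at least $c$ with probability greater
than $\frac12$. The function $b\mapsto\|Rx+by\|-R$ is convex and non-negative, and
it vanishes at $0$. Thus \eqref{eq:ou} implies
$$\|x+\tau y\|-1\le\frac1{c\lambda}=\frac{R^2}c\,\tau^2,\qquad
\tau=\frac1{R\sqrt\lambda},\quad\lambda\ge\lambda_0 .$$
Larger values of $\tau$ are covered by the triangle inequality. So there is a
constant $K$, depending only on $R$, such that $\|x+v\|\le1+K\|v\|^2$ for all
$v\in\ker x^*$.

Finally, write an arbitrary $h$ with $\|h\|\le\frac12$ as $h=\vartheta x+v$, where
$\vartheta=\langle h,x^*\rangle$. Then $v\in\ker x^*$ and $\|v\|\le2\|h\|$, so
$$\|x+h\|=(1+\vartheta)\Big\|x+\frac v{1+\vartheta}\Big\|\le1+\vartheta+8K\|h\|^2 .$$
Adding the same inequality for $-h$ gives $\|x+h\|+\|x-h\|-2\le16K\|h\|^2$. The
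modulus of smoothness of $E$ is therefore of power type $2$, which is equivalent to
$2$-smoothness (see \cite[Section 2]{NZ}).\qed

\end{document}
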